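\documentclass{article}
\usepackage{amssymb,amsmath,amsthm}

\def\C{\mathbb{C}}
\def\R{\mathbb{R}}
\def\Z{\mathbb{Z}}
\def\N{\mathbb{N}}
\def\Q{\mathbb{Q}}
\def\E{\mathbb{E}}
\def\PP{\mathbb{P}}
\def\one{\mathbf{1}}
\DeclareMathOperator{\Tr}{Tr}

\newtheorem{lem}{Lemma}
\newtheorem{thm}[lem]{Theorem}
\newtheorem{prop}[lem]{Proposition}
\newtheorem{coro}[lem]{Corollary}
\newtheorem{definition}[lem]{Definition}

\begin{document}
\title{On periodic greedy expansions in Salem bases}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Schmidt conjectured that if $\beta$ is a Salem number, then all elements of $\Q(\beta)\cap[0,1)$ have eventually periodic greedy $\beta$-expansions. We prove that, for every Salem number, the conjecture holds modulo $\Z[\beta]$ outside a set of density zero. More precisely, among the cosets of $\Z[\beta]$ in $\Q(\beta)$ annihilated by $\beta^n-1$, the proportion containing a number with purely periodic greedy expansion tends to $1$ as $n\to\infty$.

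We also show that the number of periodic orbits meeting a typical coset tends to infinity. Both results come from an asymptotic count of tuples of periodic points which are congruent modulo $\Z[\beta]$. No assumption is made on the degree of $\beta$ or on the expansion of $1$.
\end{abstract}

\section{Introduction}

The greedy expansion in a base $\beta>1$ is generated by the map $Tx=\beta x-\lfloor\beta x\rfloor$ on $[0,1)$. Bertrand~\cite{Bertrand} and Schmidt~\cite{Schmidt} proved that in a Pisot base all points of $\Q(\beta)\cap[0,1)$ have finite orbits. Schmidt also showed that the only other candidates for this property are the Salem numbers, and he conjectured that they have it. The conjecture has been neither proved nor refuted for any Salem number.

The problem becomes tractable when the greedy algorithm is given up. Baker, Mas\'akov\'a, Pelantov\'a and V\'avra~\cite{BMPV} constructed eventually periodic representations of all of $\Q(\beta)$, over a suitable alphabet, for many algebraic bases. Kala and V\'avra~\cite{KV} and V\'avra~\cite{Vavra} extended this to all of them. For the greedy algorithm in a Salem base, the known results concern mainly the orbit of $1$. It is finite in degree four, by Boyd~\cite{Boyd}, and for a positive proportion of the powers of any Salem number, by Akiyama and Hichri~\cite{AH}. A random walk model of Boyd~\cite{Boyd96} predicts that it is often infinite in degree eight and higher.

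In this article we keep the greedy algorithm and consider the whole field. A Salem number is a unit, so $T$ permutes the cosets of $\Z[\beta]$ in $\Q(\beta)$, and each coset lies in one of the finite groups
$$
G_n=\{x\in\Q(\beta):(\beta^n-1)x\in\Z[\beta]\}\,/\,\Z[\beta].
$$
If $x$ has a finite orbit, then $x+\Z[\beta]$ contains a purely periodic point. Schmidt's conjecture therefore requires the answer `all' to the following question.

\smallskip
{\it Question:} Which cosets of $\Z[\beta]$ in $\Q(\beta)$ contain a number with purely periodic greedy expansion?
\smallskip

We show that, for every Salem number, almost all of them do: their proportion in $G_n$ tends to $1$ (Theorem~\ref{t:main}). Thus almost every element of $\Q(\beta)$ becomes purely periodic after the addition of an algebraic integer, and this integer can be taken small (Corollary~\ref{c:points}). The pigeonhole principle bounds the proportion below only by a negative power of $n$. As far as we know, not even a positive proportion was known for any Salem number. We do not settle Schmidt's conjecture itself.

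The group $G_n$ is also the set of points of period $n$ of the toral automorphism defined by $\beta$. This automorphism is not hyperbolic and has no Markov partition, and its relation to the $\beta$-shift is much weaker than in the Pisot case; see Lindenstrauss and Schmidt~\cite{LS}. Our theorem says that the periodic points of the $\beta$-shift nevertheless code almost all of its periodic points.

The proof is a second moment argument. Both moments are traces of a Markov chain which follows several expansions at once (Section~\ref{s:chain}). We prove a central limit theorem for this chain (Section~\ref{s:clt}), and show that its transition probabilities are H\"older continuous in the starting point (Section~\ref{s:merge}). These two facts determine the traces (Section~\ref{s:main}).

\section{Greedy expansions in Salem bases}

Fix a Salem number $\beta$ of degree $2k+2$, and put $D=2k$ and $\Lambda=\Z[\beta]=\Z[\beta^{-1}]$. The other conjugates of $\beta$ are $\beta^{-1}$ and $\omega_1^{\pm1},\dots,\omega_k^{\pm1}$, where $|\omega_j|=1$ and no $\omega_j$ is a root of unity. The constants $C,c>0$ and $\theta<1$ may change from line to line. They depend only on $\beta$ and on parameters which have been fixed.

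For $x\in\Q(\beta)$, let $x^*$ be its image under $\beta\mapsto\beta^{-1}$, and let $z(x)\in\C^k$ be the vector of its images under $\beta\mapsto\omega_j$. Put $\one=z(1)$ and $\Omega={\rm diag}(\omega_j)$. We identify $\C^k$ with $\R^D$, with scalar product $e\cdot v$. The map $u\mapsto(u,u^*,z(u))$ embeds $\Lambda$ as a lattice whose projection to the first two coordinates is dense. Taking norms gives
\begin{equation}\label{eq:norm}
|u|\,|u^*|\,|z(u)|^D\geq1\qquad(0\neq u\in\Lambda).
\end{equation}
Put $C_0=\beta^2/(\beta-1)$ and $\Lambda_0=\{u\in\Lambda:|u|<1,\ |u^*|\leq C_0\}$. If $x'-x\in\Lambda_0$, then $Tx'-Tx\in\Lambda_0$. Applying \eqref{eq:norm} to differences, we obtain for every interval $I$ and every $y\in\C^k$
\begin{equation}\label{eq:count}
\#\{u\in\Lambda\cap I:\ |u^*|\leq C_0,\ |z(u)-y|\leq R\}\leq C(1+|I|R^D).
\end{equation}
By the theory of linear forms in logarithms~\cite{BW}, there is $A_0$ such that
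\begin{equation}\label{eq:baker}
|\omega_j^n-1|\geq n^{-A_0}\qquad(n\geq2).
\end{equation}
The order of $G_n$ is the absolute value of the norm of $\beta^n-1$, so
\begin{equation}\label{eq:G}
|G_n|\sim\beta^n/V_n,\qquad\text{where }V_n=\prod_{j=1}^k|\omega_j^n-1|^{-2}.
\end{equation}

The map $T$ has a mixing invariant probability measure $\mu$ whose density is bounded above and away from zero~\cite{Parry}. Its transfer operator $\mathcal L$ satisfies $\|\mathcal L^ng-\frac{d\mu}{dx}\int g\|_{BV}\leq C\theta^n\|g\|_{BV}$, see~\cite{HK}. Put
$$
f(x)=\lfloor\beta x\rfloor-\int\lfloor\beta y\rfloor\,d\mu(y),\qquad
S_n(x)=\sum_{j<n}f(T^jx)\,\Omega^{-j-1}\one .
$$
If $x$ is uniform on an interval $J$, then $T^jx$ has a uniformly bounded density once $\theta^j\leq|J|$. It follows that
\begin{equation}\label{eq:mix}
|\E f(T^jx)|\leq C\theta^j/|J|,\qquad \E|S_n(x)|^2\leq C\big(n+\log^2(1/|J|)\big).
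\end{equation}

A cylinder of level $n$ is a maximal interval on which the first $n$ digits are constant. It is \emph{full} if $T^n$ maps it onto $[0,1)$. Appending zeros to a finite expansion shows that every interval contains full cylinders of all large levels.

We use the standard graph of the $\beta$-shift~\cite{Hofbauer}. Put $\tau_0=1$ and $\tau_{i+1}=\beta\tau_i-\lfloor\beta\tau_i\rfloor$. All $\tau_i$ are positive, since a finite expansion of $1$ is incompatible with the conjugation $\beta\mapsto\beta^{-1}$. The vertices $i\geq0$ are called \emph{labels}. There is an edge $i\to i+1$ carrying the digit $\lfloor\beta\tau_i\rfloor$, and an edge $i\to0$ for each smaller digit. The part of $[0,\tau_i)$ with the digit of an edge $i\to i'$ is mapped by $T$ onto $[0,\tau_{i'})$.

A closed path spells the greedy expansion of a periodic point, whose iterates lie in the corresponding intervals $[0,\tau_i)$. The point determines the labels. Indeed, $[0,\tau_i)$ is the image of the cylinder given by sufficiently many preceding digits, and $\tau_i=1$ only for $i=0$.

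\section{Simultaneous expansions}\label{s:chain}

Fix $m\geq2$. The chain below is a version, for $m$ points, of the overlap construction for self-similar tilings~\cite{Solomyak}.

\begin{definition}
A \emph{segment} is a pair $(J,\delta)$, where $J=[x_1,x_2)$ is non-empty, $\delta\in\R^m$, $\delta_1=0$, and $J+\delta_a\subset[0,1)$ for all $a$. It is \emph{integral} if all $\delta_b-\delta_a$ lie in $\Lambda_0$. The points $x+\delta_a$, for $x\in J$, are its \emph{strands}. Its \emph{cylinders} of level $n$ are the maximal subintervals of $J$ on which the first $n$ digits of all strands are constant.
\end{definition}

Choose $x$ uniformly in $J$, and let $I_n$ be the cylinder of level $n$ containing it. Put $J_n=T^nI_n$ and $\delta_{n,a}=T^n(x+\delta_a)-T^nx$. Given $I_n$, the point $T^nx$ is uniform on $J_n$. So $(J_n,\delta_n)$ is a Markov chain, whose possible values we call the descendants of $(J,\delta)$. The cylinder $I_n$ has probability $\beta^{-n}|J_n|/|J|$.

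\begin{lem}\label{l:growth}
We have $\E|J_n|^{-1/2}\leq C(1+\theta^n|J|^{-1/2})$. Moreover, there is $\varepsilon_0>0$ with the following properties.
\begin{enumerate}
\item $\PP(|J_n|\geq\varepsilon_0)\geq\frac12$ whenever $n\geq C\log(1/|J|)$.
\item With probability at least $1-Ce^{-cn}|J|^{-1/2}$, we have $|J_t|\geq\varepsilon_0$ for at least $cn$ times $t<n$.
\end{enumerate}
\end{lem}

\begin{proof}
If there are $q$ cylinders of level $n$, the Cauchy--Schwarz inequality gives $\E|J_n|^{-1/2}\leq(q\beta^{-n})^{1/2}|J|^{-1/2}$. Fix $n_0$ with $\beta^{n_0}>m+1$. For $n=n_0$ the number $q$ is bounded, and $q\leq m+1$ when $|J|<\varepsilon_0$, if $\varepsilon_0$ is small. Iteration gives the first assertion, and item 1 follows after decreasing $\varepsilon_0$.

Let $\nu_r$ count the $j<r$ with $|J_{jn_0}|\geq\varepsilon_0$. Then $\theta^{-r}C^{-\nu_r}|J_{rn_0}|^{-1/2}$ is a supermartingale for suitable $\theta$ and $C$. Markov's inequality gives item 2.
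\end{proof}

Let $\mathcal E$ be the quotient of $(\C^k)^m$ by the diagonal. For $y\in\mathcal E$ write $y^{ab}=y_b-y_a$. The \emph{position} of an integral segment is $z=(z(\delta_a))_a\in\mathcal E$. In a rotating frame, the position at time $n$ is
$$
Z_n:=\Omega^{-n}(z(\delta_{n,a}))_a=Z_0-(S_n(x+\delta_a))_a .
$$
For other segments we define $Z_n$ by the right-hand side, with $Z_0=0$.

By \eqref{eq:mix}, the limit $\Psi(x)=\lim_n\int_0^xS_n$ exists and is continuous. On an interval where the first $n$ digits are constant, so is $S_n$, and
\begin{equation}\label{eq:self}
\Psi(x)={\rm const}+xS_n+\beta^{-n}\Omega^{-n}\Psi(T^nx).
\end{equation}
Let $\kappa(J,\delta)\in\mathcal E$ be the vector of slopes of the chords of $\Psi$ over the intervals $J+\delta_a$. Then \eqref{eq:mix} gives $|\kappa|\leq C(1+\log(1/|J|))$. Moreover,
$$
M_n:=Z_0-\kappa(I_n,\delta)=Z_n-\Omega^{-n}\kappa(J_n,\delta_n)
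$$
is a martingale.

We next show that this martingale is rarely degenerate. For two strands we write $\delta$ for $\delta_2$ and $M_n$ for $M_n^{12}$, and we put $\Theta_\delta(x)=\Psi(x+\delta)-\Psi(x)$. By \eqref{eq:self}, on each cylinder of level $L$ the function $\Theta_\delta$ is within $C\beta^{-L}$ of its chord. Hence, for a unit vector $e$ and an interval $I\subset J$,
\begin{equation}\label{eq:aff}
\inf_{g\text{ affine}}\ \sup_I|e\cdot\Theta_\delta-g|\leq\int_I|e\cdot(M_L-M_0)|\,dx+C\beta^{-L}.
\end{equation}
We call a segment with two strands \emph{flat} if $e\cdot\Theta_\delta$ is affine on $J$ for some unit vector $e$. The basic example is $\delta=0$. By \eqref{eq:self}, descendants of flat segments are flat.

\begin{lem}\label{l:rough}
For every $\varepsilon>0$ there is $h_0>0$ such that no segment $(J,h)$ with $|J|\geq\varepsilon$ and $0<|h|\leq h_0$ is flat.
\end{lem}

\begin{proof}
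Otherwise we divide by $h$ and let $h\to0$. This gives a unit vector $e$ such that the third distributional derivative of $e\cdot\Psi$ vanishes on an interval. Put $e_n=\Omega^ne$. The interval contains full cylinders of all large levels. So by \eqref{eq:self}, $(e_n\cdot\Psi)'=A_nx+B_n$ on $(0,1)$ for all large $n$, and
$$
A_nx+B_n=(e_{n+1}\cdot\one)f(x)+A_{n+1}Tx+B_{n+1}.
$$
Comparing slopes gives $A_n=\beta A_{n+1}$. Comparing jumps at $1/\beta$ gives $e_{n+1}\cdot\one=A_{n+1}$. Thus $e_n\cdot\one\to0$. This is impossible for a non-trivial linear combination of the sequences $\omega_j^{\pm n}$.
\end{proof}

Let $\mathcal D_L(\varepsilon,\eta)$ be the set of real $\delta$ such that $\E|e\cdot(M_L-M_0)|<\eta$ for some segment $(J,\delta)$ with $|J|\geq\varepsilon$ and some unit vector $e$. These sets decrease as $L$ grows.

\begin{lem}\label{l:deg}
For every $\varepsilon>0$ there are $\eta,C>0$ such that, for all $L$:
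\begin{enumerate}
\item $\mathcal D_L(\varepsilon,\eta)$ is covered by at most $C$ intervals of length $C\beta^{-L}$;
\item if $\delta\in\Lambda_0\cap\mathcal D_L(\varepsilon,\eta)$ and $|z(\delta)|\geq C$, then $L\leq C\log|z(\delta)|$.
\end{enumerate}
\end{lem}

\begin{proof}
Choose $\varepsilon_1$ so that $\PP(|J_n|\geq\varepsilon_1)\geq\frac12$ for all $n$ whenever $|J|\geq\varepsilon/2$. Take $h_0\leq\varepsilon_1/4$ from Lemma~\ref{l:rough} for the length $\varepsilon_1/2$. By compactness, on such intervals the functions $e\cdot\Theta_h$ with $|e|=1$ and $h_0/\beta\leq|h|\leq h_0$ are at distance at least some $c_1>0$ from the affine functions.

Divide $\mathcal D_L(\varepsilon,\eta)$ into boundedly many classes so that any two members $\delta,\delta'$ of a class satisfy three conditions: $|\delta'-\delta|\leq h_0$; their vectors $e,e'$ differ by at most $\eta$; and their intervals contain a common interval $J^0$ of length $\varepsilon/2$. If $\delta\ne\delta'$, choose $n\geq0$ so that $h=\beta^n(\delta'-\delta)$ satisfies $h_0/\beta<|h|\leq h_0$.

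The function $|e\cdot(M_L-M_0)|+|e'\cdot(M'_L-M'_0)|$ has integral at most $2\eta$ over $J^0$. So its integral is at most $C\eta\beta^{-n}$ over some cylinder of $(J^0,\delta)$ of level $n$ and length at least $\varepsilon_1\beta^{-n}$. Let $I$ be the central part of this cylinder of length $\varepsilon_1\beta^{-n}/2$. On $I$, the points $x+\delta$ and $x+\delta'$ have the same first $n$ digits.

Apply \eqref{eq:aff} to $e\cdot\Theta_\delta$ and $e'\cdot\Theta_{\delta'}$, and \eqref{eq:self} to $(e-e')\cdot\Theta_{\delta'}$. We find that $\beta^ne\cdot(\Theta_{\delta'}-\Theta_\delta)$ is within $C(\eta+\beta^{n-L})$ of an affine function on $I$, with $C$ independent of $\eta$. By \eqref{eq:self} it equals $(\Omega^ne)\cdot\Theta_h(T^n(x+\delta))$ up to a constant. Thus $c_1\leq C(\eta+\beta^{n-L})$. For small $\eta$ this gives $|\delta'-\delta|\leq C\beta^{-L}$, which proves item 1.

For item 2, let $\eta_1$ and $C_1\in\N$ be the constants of item 1 for $\varepsilon_1$, and take $\eta\leq\eta_1/4$. We may assume $L>C_1$. For each $t\leq C_1$ we have $\E|e\cdot(M_L-M_t)|<2\eta$. Hence some descendant at time $t$ has $\delta_t\in\mathcal D_{L-C_1}(\varepsilon_1,\eta_1)$. Two of these $C_1+1$ numbers have a difference $u=\delta_t-\delta_{t'}$ with $|u|\leq C\beta^{-L}$. Also $z(u)=(\Omega^t-\Omega^{t'})z(\delta)+O(1)$, which is non-zero when $|z(\delta)|$ is large. Now apply \eqref{eq:norm}.
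\end{proof}

A flat segment with $|J|\geq\varepsilon$ has $\delta\in\mathcal D_L(\varepsilon,\eta)$ for all $L$. Passing to a descendant of length at least $\varepsilon_0$, we obtain
\begin{equation}\label{eq:flat}
|z(\delta)|\leq C(1+\log(1/|J|))\qquad\text{for every flat integral }(J,\delta).
\end{equation}

To count periodic points, we attach labels to the strands.

\begin{definition}
A \emph{state} consists of labels $i_1,\dots,i_m$ and a vector $\delta\in\R^m$, $\delta_1=0$, such that $J=\bigcap_a([0,\tau_{i_a})-\delta_a)$ is non-empty. Any two of its strands form a state with two strands. The state is \emph{flat} if the segment of one of these pairs is flat.
\end{definition}

Letting each label follow the digits of its strand, we obtain the \emph{greedy chain} on states. For an integral state, $|J|$ has the form $\tau_{i_b}-\delta_b+\delta_a$. So \eqref{eq:norm} gives
\begin{equation}\label{eq:J}
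|J|\geq c\,(1+|z|+\max_a i_a)^{-D}.
\end{equation}

The greedy chain never leaves the set of flat states. The \emph{regularized chain} on integral states has the same transitions from non-flat states, but makes the following \emph{jump} from a flat state $s$. Consider the integral states with all labels $0$ and all $|\delta_a|\leq\frac14$. They have $|J|\geq\frac12$, and their values $z-\kappa$ are relatively dense in $\mathcal E$. Let $\xi$ be uniform on a sphere about $0$ so large that $\E|e\cdot\xi^{ab}|\geq1$ for all $a\neq b$ and $|e|=1$. Write $\Omega(z(s)-\kappa(s))+\xi$ as a convex combination of such values at bounded distance from it. Choose the next state with these weights, and a new uniform point in its interval.

The process $M_n=\Omega^{-n}(z-\kappa)(s_n)$ is still a martingale. The first assertion of Lemma~\ref{l:growth} also remains valid, because paths with a jump contribute at most a constant to $\E|J_{n_0}|^{-1/2}$. Consequently $\kappa(s_n)$ and $M_{n+1}-M_n$ have bounded moments of every order for $n\geq C\log(1/|J|)$. Also
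\begin{equation}\label{eq:mom}
\|M_n-M_0\|_2+\|Z_n-Z_0\|_2\leq C\big(\sqrt n+\log^2(1/|J|)\big).
\end{equation}

\begin{lem}\label{l:ell}
There is a function $\ell:\Lambda_0\to\N$ with the following properties.
\begin{enumerate}
\item $\ell(u)\leq C\log(2+|z(u)|)$.
\item The set $\{\ell>L\}$ is covered by at most $C$ intervals of length $C\beta^{-L}$.
\item If $|J|\geq\varepsilon_0$, $a\neq b$ and $L\geq\ell(\delta_b-\delta_a)$, then the regularized chain satisfies $\E|e\cdot(M^{ab}_L-M^{ab}_0)|\geq c/L$ for all unit vectors $e$.
\end{enumerate}
\end{lem}

\begin{proof}
Let $\alpha$ be the expectation in item 3, and let $\alpha'$ be the same expectation for the greedy chain. Let $p$ be the probability of meeting a flat state before time $L$. Optional stopping just before and just after the first jump gives $p\leq2\alpha$. The Cauchy--Schwarz inequality gives $\alpha'\leq\alpha+C\sqrt{Lp}$. So it suffices to bound either $\alpha'$ or $p$ below by a constant. By Jensen's inequality, $\alpha'$ is at least the corresponding expectation for the segment $(J+\delta_a,u)$, where $u=\delta_b-\delta_a$.

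For large $|z(u)|$, let $\ell(u)$ be the least $L$ with $u\notin\mathcal D_L(\varepsilon_0,\eta)$, and use Lemma~\ref{l:deg}. Finitely many $u$ remain, and we give them a large constant value of $\ell$. The interval $J+\delta_a$ contains an interval $J^0$ from a fixed finite family. If $(J^0,u)$ is not flat, then \eqref{eq:aff} bounds $\alpha'$ below. If it is flat, then the cylinders of the pair of strands which lie inside $J^0$ lead to flat states, so $p\geq c$.
\end{proof}

\section{A central limit theorem for the conjugates}\label{s:clt}

We first show that a non-degenerate martingale spends little time near a sparse set. This is a discrete form of Krylov's estimate~\cite{Krylov}. Such estimates are a standard tool for balanced random walks; see Lawler~\cite{Lawler}.

\begin{lem}\label{l:krylov}
Let $(X_i)_{i\leq n}$ be a martingale in $\R^D$ with mean zero and $\E|X_n|^2\leq V$. Let $\Sigma_0,\dots,\Sigma_{n-1}\subset\R^D$ have $S$ points in total, and let $0<\eta\leq1$. Let $F_i$ be events, determined at time $i$, on which ${\rm dist}(X_i,\Sigma_i)\leq R$ and the conditional expectation of $|e\cdot(X_{i+1}-X_i)|$ is at least $\eta$ for every unit vector $e$. Then
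$$
\sum_i\PP(F_i)\leq C(D,R)\,\eta^{-2}\,(V^{D/2}S)^{1/(D+1)} .
$$
\end{lem}

\begin{proof}
Put $r=\eta/4$. We describe how to lower a convex function $w$ near a point $y$. Let $Y$ be the set of $x$ with $|x-y|\leq R$ at which some subgradient $p$ satisfies $w(x+v)<w(x)+p\cdot v+1$ for all $|v|\leq r$. Let $\tilde w$ be the largest convex minorant of $w-1_Y$. We claim that
\begin{equation}\label{eq:gain}
\tilde w(x)+1\leq\E w(x+\xi)
\end{equation}
whenever $|x-y|\leq R$, $\E\xi=0$, and $\E|e\cdot\xi|\geq\eta$ for all unit $e$.

For $x\in Y$ this is Jensen's inequality. For $x\notin Y$, the non-negative convex function $w(x+v)-w(x)-p\cdot v$ is at least $1$ at a point with $|v|\leq r$. Its supporting plane there shows that it is everywhere at least $(e\cdot v-r)_+/r$, for some unit $e$. Since $\E(e\cdot\xi-r)_+\geq\eta/2-r=r$, the claim follows.

The Legendre transforms satisfy $w^\star\leq\tilde w^\star\leq w^\star+1$. If $\tilde w^\star(q)>w^\star(q)$, then some $x\in Y$ satisfies $w(x+v)>w(x)+q\cdot v-1$ for all $v$. Let $x'\in Y$, with subgradient $p'$ as above, lie within $r/2$ of $x$. Then $w(x+v)<w(x)+p'\cdot v+1$ for $|v|\leq r/2$, so $|q-p'|\leq4/r$. Covering $Y$ by $Cr^{-D}$ balls of radius $r/2$ centred in $Y$, we get
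$$
\int(\tilde w^\star-w^\star)\,dq\leq C\eta^{-2D}.
$$

Start with $w_n(x)=\lambda|x|^2/2$. Obtain $w_i$ from $w_{i+1}$ by lowering near each point of $\Sigma_i$ in turn, and put $h=-w_0(0)\geq0$. By \eqref{eq:gain} and Jensen's inequality, $\sum_i\PP(F_i)\leq\lambda V/2+h$. On the other hand, $w_0^\star\geq h$ everywhere, while $w_n^\star(q)\leq h/2$ for $|q|^2\leq\lambda h$. Hence $h(\lambda h)^{D/2}\leq C\eta^{-2D}S$. It remains to take $\lambda V=(\eta^{-2D}V^{D/2}S)^{1/(D+1)}$.
\end{proof}

\begin{definition}
An integral state is \emph{$N$-regular} if $\log(1/|J|)\leq N^{1/10}$, and if $\ell(u)\leq N^{1/10}$ for every $u\in\Lambda_0$ such that $|\Omega^{-t}z(u)-z^{ab}|\leq N$ for some $a\neq b$ and $0\leq t\leq N$.
\end{definition}

\begin{prop}\label{p:clt}
Start the regularized chain at an $N$-regular state. As $N\to\infty$, the process $(Z_{\lfloor vN\rfloor}-Z_0)/\sqrt N$, $0\leq v\leq1$, converges in law to a Brownian motion on $\mathcal E$, uniformly in the initial state. The covariance is non-degenerate and $\Omega$-invariant.
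\end{prop}

\begin{proof}
Take any sequence of $N$-regular initial states, and fix $a\neq b$. Let $x_t^a,x_t^b$ be the two strands at time $t$, and put $u_t=x_t^b-x_t^a$. The first $O(N^{1/10})$ steps are negligible throughout.

\emph{Step 1: the difference does not concentrate.} Fix $\varepsilon>0$. Choose $r$ so that the greedy chain has $\PP(|J_r|\geq\varepsilon_0)\geq\frac12$ whenever $|J|\geq\varepsilon$. Put $\ell_\varepsilon(u)=r+\max\ell(u')$, where $u'$ runs over the boundedly many differences which can arise from $u$ in $r$ greedy steps. Items 2 and 3 of Lemma~\ref{l:ell} hold with $\ell_\varepsilon,\varepsilon$ in place of $\ell,\varepsilon_0$. For item 3, note that with probability at least $\frac12$ the regularized chain either jumps before time $r$ or arrives without a jump at $|J_r|\geq\varepsilon_0$.

Let $B$ be a finite union of intervals, let $\rho\geq1$, and let $L_0$ be a power of $2$. We count the times $t<N-r$ with $|J_t|\geq\varepsilon$ and $u_t\in B$. By \eqref{eq:mom}, those with $|Z_t-Z_0|>\rho\sqrt N$ have expected proportion at most $C\rho^{-2}$. Sort the others according to whether $\ell_\varepsilon(u_t)\leq L_0$, or $L/2<\ell_\varepsilon(u_t)\leq L$ for a power of two $L>L_0$. By regularity, $L\leq4N^{1/10}$.

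At these times $M_t^{ab}$ is at bounded distance from $\Omega^{-t}z(u_t)$, and \eqref{eq:count} bounds the number of possible $u_t$. Apply Lemma~\ref{l:krylov} to $M^{ab}-M_0^{ab}$ along each residue class modulo $L$, with $\eta=c/L$ and $V=CN$. The expected proportion of the times being counted is at most
$$
C\rho^{-2}+CL_0^3(\rho^D|B|)^{\frac1{D+1}}+C\sum_{L>L_0}L^3\big(\rho^D\beta^{-L/2}+N^{-D/2}\big)^{\frac1{D+1}}+o(1).
$$
The terms involving $N$ contribute $O(N^{3/10-1/3})$. Choosing first $\rho$ and then $L_0$, we see that the upper limit as $N\to\infty$ is small when $|B|$ is small, uniformly in $B$.

\emph{Step 2: the strands become independent.} The expected proportion of times with $|J_t|<\varepsilon$ is at most $C\sqrt\varepsilon+o(1)$. At the other times, the conditional density of $x_t^a$ given the state is at most $1/\varepsilon$. So by Step 1, every limit of the time-averaged laws of $(x_t^a,x_t^b)$ is absolutely continuous. Step 1 for all pairs, together with \eqref{eq:flat}, also shows that the expected number of jumps is $o(N)$. Every such limit is therefore invariant under $T\times T$, and so equals $\mu\times\mu$.

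This measure is weakly mixing, hence disjoint from group rotations. So the averaged laws of $(x_t^a,x_t^b,\Omega^t)$ converge to its product with the Haar measure on the closure of $\{\Omega^t\}$. The product is ergodic, so the empirical measures also converge to it in probability.

\emph{Step 3: the quadratic variation.} Let $e=(e_a)$, with $\sum e_a=0$, be a linear functional on $\mathcal E$. Put $d_t=e\cdot(M_{t+1}-M_t)$ and $U_t=d_t+\dots+d_{t+L-1}$, with $L$ fixed. The products $d_td_{t+j}$, for fixed $j\geq1$, are martingale differences with bounded variance. Hence $N^{-1}\sum d_t^2-(NL)^{-1}\sum U_t^2\to0$ in $L^1$. If no jump intervenes, then
$$
U_t=-\sum_a(\Omega^te_a)\cdot S_L(x_t^a)+O(|\kappa(s_t)|+|\kappa(s_{t+L})|).
$$
Apply Step 2 to each pair of strands, and then let $L\to\infty$. We obtain $N^{-1}\sum d_t^2\to\sum_a\sigma^2(e_a)$ in $L^1$. Here $\sigma^2(e_a)$ is the limit of $L^{-1}\int((\Omega^te_a)\cdot S_L)^2d\mu$, averaged over $t$. The limit exists by exponential mixing, and it is an $\Omega$-invariant quadratic form.

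By Step 1, for some fixed $L$ a positive proportion of times have $|J_t|\geq\varepsilon_0$ and $\ell(u_t)\leq L$. So $\sigma^2$ is positive definite, by Lemma~\ref{l:ell}. The same computation applies on $[0,vN]$, and the bounded fourth moments give the Lindeberg condition. The martingale invariance principle~\cite[Chapter 4]{HH} now applies to $M$. Finally, $\max_{t\leq N}|M_t-Z_t|=o(\sqrt N)$ in probability.
\end{proof}

We denote by $g_t$ the density of this Brownian motion at time $t$.

\section{Merging of expansions}\label{s:merge}

We now show that copies of the chain started close together can be made to coincide. The first step uses the entropy method for random walks~\cite{KaimVer}. We regard $\delta$ as a point of $\R^{m-1}$.

\begin{lem}\label{l:merge}
Let $\varepsilon,\varepsilon'>0$ and let $U\subset\Lambda^{m-1}$ be finite. There are $n_*$, $c_*>0$, and a finite union of boxes $\mathcal B$ of volume less than $\varepsilon'$, with the following property. If two states satisfy $|J|,|J'|\geq\varepsilon$, $\delta'-\delta\in U$ and $\delta\notin\mathcal B$, then they have cylinders of level $n_*$ and length at least $c_*$ which lead to the same state.
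\end{lem}

\begin{proof}
We use the greedy chain on all states, integral or not. Write $s\sim s'$ if $s$ and $s'$ have a common descendant after the same number of steps. This holds as soon as there are $x\in J$, $x'\in J'$ and $n$ with
\begin{equation}\label{eq:meet}
T^n(x+\delta_a)=T^n(x'+\delta'_a)\qquad\text{for all }a.
\end{equation}
Indeed, \eqref{eq:meet} persists when $x$ and $x'$ are increased by the same small amount, so $T^n(x+\delta_1)$ sweeps an interval. Restrict it to a full cylinder whose closure is interior to that interval. At the end of this cylinder both first labels are $0$, whatever they were initially, and they agree from then on. Repeat this for the other strands.

Call $s$ \emph{pure} if any two of its descendants at the same time are related by $\sim$. The measure with density $\beta^{-i}$ on $\{i\}\times[0,\tau_i)$ is finite and invariant for a single labelled strand. Its $m$-th power gives a stationary distribution of the chain, with density proportional to $|J|\prod_a\beta^{-i_a}$ with respect to $d\delta$.

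Let $H_n$ be the conditional entropy of $s_n$ given $s_0$ in the stationary chain. By \eqref{eq:count}, a state has only polynomially many descendants at time $n$. So $H_n=O(\log n)$. Now $H_n-H_{n-L}$ is the mutual information of $s_L$ and $s_n$ given $s_0$. Suppose that $s$ has two unrelated descendants at time $L$. They give mutually singular laws to $s_n$, so the information given $s_0=s$ is at least some $c(s)>0$ for all $n\geq L$. If such $s$ had positive measure, $H_n$ would grow linearly. Hence almost every state is pure.

It follows that for almost every $\delta$, all states over all the sets $\beta^j\delta+\Lambda^{m-1}$, $j\geq0$, are pure. Over each of these sets $\sim$ is then transitive. We claim that it has a single class.

States with the same vector are related, by \eqref{eq:meet}. So we need only consider states with all labels $0$, and their vectors form a convex open subset of $\R^{m-1}$. On a compact part of it, changing one coordinate by $\beta^{-r}$ gives a related state for all $r\geq r_0$. To see this, place that strand at the left endpoint $y$ of a full cylinder of level $r-1$; then $T^ry=T^r(y+\beta^{-r})=0$. The numbers $\beta^{-r}$, $r\geq r_0$, generate the dense group $\Lambda$. So any two vectors congruent modulo $\Lambda^{m-1}$ are joined by a finite sequence of such changes and their inverses. We can order the changes to stay near the line segment between the two vectors. This proves the claim.

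Finally, fix a finite family of intervals such that every subinterval of $[0,1)$ of length $\varepsilon$ contains one of them. Take $I,I'$ from the family and $u\in U$. Consider the box of those $\delta$ for which $(I,\delta)$ and $(I',\delta+u)$ are segments. Apply the claim to the descendants given by small cylinders inside $I$ and $I'$. For almost every $\delta$ in the box, this yields \eqref{eq:meet} with $x\in I$ and $x'\in I'$. Synchronize the labels as in the first paragraph, and choose $x,x'$ so that no strand meets a discontinuity. The same digits then work for all nearby $\delta$, on intervals of length bounded below. Finitely many such neighbourhoods cover the box up to an arbitrarily small volume. Passing to subcylinders gives a common level $n_*$.
\end{proof}

Fix $A_1\geq A_0+2$. Let $\mathcal S_n$ be the set of integral states with all labels at most $n$ and with $|z|\leq n^{A_1}$. Let $P$ be the transition matrix of the regularized chain.

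\begin{prop}\label{p:holder}
For all large $n$, all $s,s'\in\mathcal S_n$ and all $1\leq N\leq n$,
$$
\|P^N(s,\cdot)-P^N(s',\cdot)\|_1\leq C\left(\frac{|z(s)-z(s')|+(\log n)^C}{\sqrt N}\right)^{1/2}.
$$
\end{prop}

\begin{proof}
Let $n_1$ be a power of $2$ comparable to $(\log n)^{100}$. During $N$ steps the labels and positions remain polynomial in $n$. By \eqref{eq:J} and Lemma~\ref{l:ell}, all states met are $N'$-regular for $n_1/2\leq N'\leq n$. We couple two copies of the chain in rounds, until they agree or the next round would end after time $N$. Let $r$ be the distance between their positions at the start of a round, and $r'$ the distance at its end.

\emph{Long rounds.} If $r>\sqrt{n_1}$, the round has $N'=\lceil\Gamma r^2\rceil$ steps. The two approximating Gaussian laws are translates of each other by a vector of length $r$. Their maximal coupling gives $\E\sqrt{r'}\leq CN'^{1/4}r/\sqrt{N'}\leq C\Gamma^{-1/4}\sqrt r$. By \eqref{eq:mom}, the convergence at time $N'$ in Proposition~\ref{p:clt} also holds in the $L^1$ transport metric. So for a large fixed $\Gamma$ and large $n$, the chains can be coupled with $\E\sqrt{r'}\leq\frac12\sqrt r$.

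\emph{Short rounds.} If $r\leq\sqrt{n_1}$, we claim that the chains can be coupled to agree within $2n_1$ steps with probability at least $n_1^{-C}$. Reset time to $0$ and put $t_j=n_1-2^j$ for $j_0\leq j\leq\log_2n_1$. We will choose a target $y\in\mathcal E$ with $|y-Z_0|\leq\sqrt{n_1}$. Run the chains independently. At each positive time $t_j$, require both to have $|Z_{t_j}-y|\leq2\cdot2^{j/2}$ and $|J_{t_j}|\geq\varepsilon$. Fix $\varepsilon$ small and then $j_0$ large. By Proposition~\ref{p:clt} and Lemma~\ref{l:growth}, each stage succeeds with probability at least $c$, provided the states at time $t_j$ are $2^{j-1}$-regular.

To ensure this, exclude every $y$ such that $|y^{ab}-\Omega^{-t}z(u)|\leq C2^j$ for some $j\geq j_0$, $a\neq b$, $t_j\leq t\leq n_1$, and $u\in\Lambda_0$ with $\ell(u)>2^{j/20}$. By item 1 of Lemma~\ref{l:ell}, only those $j$ with $2^j\leq C(\log n)^{20}$ contribute. By item 2 and \eqref{eq:count}, the excluded proportion of the ball is at most
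$$
C\sum_j2^{j(D+1)}\big(\beta^{-2^{j/20}}+n_1^{-D/2}\big).
$$
This is less than $\frac13$ when $j_0$ and $n$ are large.

At time $t_{j_0}$ both positions are at bounded distance from $y$. So $\delta'-\delta$ lies in a fixed finite set $U$. Apply Lemma~\ref{l:merge}. By \eqref{eq:count} in each coordinate, the targets which allow $\delta\in\mathcal B$ at time $t_{j_0}$ have proportion at most $C\varepsilon'+o(1)$. Take $\varepsilon'$ small and exclude these targets too. Also exclude the proportion $o(1)$ for which some $|y^{ab}|$ is below a large constant. Then, by \eqref{eq:flat}, no jump occurs along the cylinders given by the lemma.

Some target remains. With it, all $O(\log n_1)$ stages succeed with probability at least $n_1^{-C}$. The chains can then be coupled to agree after $n_*$ more steps with probability at least $c_*$. This proves the claim.

The expected number of short rounds is at most $n_1^C$. After each of them, $\E\sqrt{r'}\leq Cn_1^{1/4}$ by \eqref{eq:mom}. Let $\mathcal T$ be the total length of the rounds, including a last one which is not carried out. The fourth root is subadditive, and long rounds halve $\E\sqrt r$. Therefore
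$$
\E\,\mathcal T^{1/4}\leq C|z(s)-z(s')|^{1/2}+n_1^C.
$$
The chains agree at time $N$ unless $\mathcal T>N$. Markov's inequality completes the proof.
\end{proof}

\section{Periodic expansions in almost every coset}\label{s:main}

A permutation $\pi$ of the strands acts on states and, isometrically, on $\mathcal E$. The state $\pi s$ has labels $i_{\pi(a)}$ and vector $(\delta_{\pi(a)}-\delta_{\pi(1)})_a$. Fix an integer $K>16m(D+1)$, and put $N_r=\lfloor rn/K\rfloor$ for $0\leq r\leq K$.

\begin{definition}
A \emph{$\pi$-loop} of length $n$ is an integral state $s$ together with a cylinder of level $n$ which leads to $\pi s$. It is \emph{proper} if it meets no flat state. It is \emph{$R$-tame} if at all times $N_r$ the labels are at most $n$ and $|S_{N_r}(x+\delta_a)|\leq R\sqrt n$ for every strand.
\end{definition}

The intervals of $s$ and $\pi s$ have the same length. So every loop has probability exactly $\beta^{-n}$ in the greedy chain. Along a loop,
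$$
Z_n-Z_0=\Phi Z_0,\qquad\text{where }\Phi=\Omega^{-n}\pi-1 .
$$
Let $\Delta$ be the absolute value of the real determinant of $\Phi$ on $\mathcal E$.

\begin{prop}\label{p:trace}
Fix $m$, $\pi$, $K$ and $\varepsilon>0$. If $R$ is large enough, then for all large $n$ the number of proper $R$-tame $\pi$-loops of length $n$ lies between $(1-\varepsilon)\beta^n/\Delta$ and $(1+\varepsilon)\beta^n/\Delta$.
\end{prop}

\begin{proof}
We compute traces through approximation by matrices of low rank, as in the theory of approximation numbers~\cite{Pietsch}.

\emph{Step 1: a local trace formula.} Divide $\mathcal E$ into dyadic cubes, those of order $q$ having side $2^{-q}\sqrt n$. Let $U_0,\dots,U_{K-1}$ be unions of cubes of a fixed order. Assume that they lie in one ball of radius $O(\sqrt n)$ inside $\{|y|\leq n^{A_1}\}$. Let $\mathcal U_r$ be the set of $s\in\mathcal S_n$ with $\Omega^{-N_r}z(s)\in U_r$. Define matrices
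$$
A_r(s,s')=P^{N_{r+1}-N_r}(s,s')\qquad(s\in\mathcal U_r,\ s'\in\mathcal U_{r+1}).
$$
In the last matrix we take $s'\in\mathcal U_0$, and replace $s'$ by $\pi s'$ on the right. We claim that, uniformly in the location of the ball,
\begin{equation}\label{eq:trace}
\Tr(A_0\cdots A_{K-1})=\int_{U_0\times\dots\times U_{K-1}}\prod_{r<K}g_{N_{r+1}-N_r}(y_{r+1}-y_r)\,dy+o(1),
\end{equation}
where $y_K=\Omega^{-n}\pi y_0$.

As matrix norm we use the largest absolute row sum. Let $q_*$ be least with $2^{q_*}\geq n^{1/4}$. For $q<q_*$, choose one state in each cube of order $q$. Form $A_r^{(q)}$ by replacing each row of $A_r$ with the row of the state chosen in its cube. Put $A_r^{(q_*)}=A_r$, $A_r^{(-1)}=0$ and $B_r^{(q)}=A_r^{(q)}-A_r^{(q-1)}$. Proposition~\ref{p:holder} and the bound $|\mathcal U_r|\leq Cn^{m(D+1)}$ give
$$
\|B_r^{(q)}\|\leq C2^{-q/2},\qquad{\rm rank}\,B_r^{(q)}\leq C2^{4m(D+1)q}.
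$$
The modulus of a trace is at most the rank times the norm. The rank of a product is at most the least rank of a factor. By the choice of $K$,
\begin{equation}\label{eq:rank}
\big|\Tr\big(B_0^{(q_0)}\cdots B_{K-1}^{(q_{K-1})}\big)\big|\leq C2^{-(q_0+\dots+q_{K-1})/4}.
\end{equation}
So replacing every $A_r$ by $A_r^{(q)}$ changes the trace by $O(2^{-q/4})$.

For fixed $q$, the new trace is a sum of boundedly many products. Each factor is the probability of passing from a chosen state into a cube. The restriction on labels is negligible: a label can exceed $n$ only by avoiding $0$ during the whole block, which has probability at most $n^C\beta^{-n/K}$. By Proposition~\ref{p:clt}, the sum equals the integral in \eqref{eq:trace} up to $O(2^{-q})+o(1)$. Letting $q\to\infty$ proves \eqref{eq:trace}.

Our choice of $K$ also gives \eqref{eq:rank} with only $K-1$ factors expanded. Hence
\begin{equation}\label{eq:small}
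|\Tr(A_0\cdots A_{r-1}FA_{r+1}\cdots A_{K-1})|\leq C\|F\|
\end{equation}
for every matrix $F$ of the same size as $A_r$.

\emph{Step 2: the upper bound.} The map $\Phi$ is normal. By \eqref{eq:baker}, its eigenvalues have moduli between $cn^{-A_0}$ and $2$. So for fixed $\rho$, at most $C/\Delta$ cubes $Q$ of order $0$ meet $\{|\Phi y|\leq\rho\sqrt n\}$. They all lie within $O(n^{A_0+1/2})$ of the origin.

For suitable $\rho$, every $R$-tame loop starts in one of these cubes. At the times $N_r$ it lies in a concentric cube $Q^+$ of side $O(\sqrt n)$. Proper loops are paths of the regularized chain. Apply \eqref{eq:trace} with $U_0=Q$ and $U_r=Q^+$ for $r\geq1$, and sum over $Q$. The probabilities of the loops being counted add up to at most
$$
\int_{\mathcal E}g_n(\Phi y)\,dy+o(1)/\Delta=(1+o(1))/\Delta .
$$

\emph{Step 3: the lower bound.} Choose $\rho$, and then the side of $Q^+$, so large that the integrals in \eqref{eq:trace} add up to at least $(1-\varepsilon/4)/\Delta$. Delete from each $U_r$ the cubes of order $q$ which come within $2^{-q}\sqrt n$ of a subspace $y^{ab}=0$. Each integral changes by $O(2^{-q})$. So for a large fixed $q$ and large $n$, the traces add up to at least $(1-\varepsilon/2)/\Delta$. These choices do not depend on $R$.

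Let $F_r$ be the part of $A_r$ which comes from paths that either jump, or change one of the sums $S_t(x+\delta_a)$ by more than $R\sqrt n/K$ over the block. By \eqref{eq:flat} and \eqref{eq:J}, a jump requires some $|Z_t^{ab}|\leq C\log n$. Brownian motion in $\R^D$, $D\geq2$, does not hit points. So by Proposition~\ref{p:clt} a jump has probability $o(1)$. Together with \eqref{eq:mix}, this gives $\|F_r\|\leq CR^{-2}+o(1)$.

By \eqref{eq:small}, the closed paths which use some $F_r$ contribute at most $(CR^{-2}+o(1))/\Delta$ in total. All the other closed paths are proper $R$-tame loops. It remains to take $R$ large.
\end{proof}

We can now answer the question of the introduction for almost all cosets.

\begin{thm}\label{t:main}
Let $\beta$ be a Salem number. The proportion of cosets in $G_n$ which contain a number with purely periodic greedy $\beta$-expansion tends to $1$ as $n\to\infty$.

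Moreover, there is $A=A(\beta)$ with the following property. For every fixed $h$, a proportion tending to $1$ of the cosets contain $h$ such numbers which lie on distinct orbits and whose conjugates all have modulus at most $n^A$.
\end{thm}

\begin{proof}
Fix a small $\varepsilon>0$ and a large $H$. For each $n$, Dirichlet's theorem gives an even $m$ with $2\leq m\leq H$ and $|\omega_j^{mn}-1|\leq CH^{-1/k}$ for all $j$. Thus
$$
V:=V_{mn}\geq cH^2,
$$
where $c$ depends only on $\beta$. Only finitely many $m$ occur. So we can fix $K$ and $R$ for which Proposition~\ref{p:trace} applies to every number of strands from $2$ to $2H$.

\emph{The first moment.} Let $\pi$ be the cycle $a\mapsto a+1$ of length $m$. Concatenating the strands of a $\pi$-loop gives a closed path of length $mn$ in the graph of labels, and hence a periodic point $p$. The differences between the strands are bounded, and they obey the same expanding recurrence as the differences between the corresponding iterates of $p$. So $\delta_a=T^{(a-1)n}p-p$. In particular, $p$ determines the loop. Also $T^np-p\in\Lambda$, which means that $p+\Lambda\in G_n$.

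For a coset in $G_n$, let $X$ be the number of its points which come from proper $R$-tame $\pi$-loops. Write $\langle\cdot\rangle$ for the average over $G_n$. The determinant of $\Phi$ is $1/V$ on $(\C^k)^m$ and $1/V_n$ on the diagonal. So $\Delta=V_n/V$. By Proposition~\ref{p:trace} and \eqref{eq:G}, for large $n$,
\begin{equation}\label{eq:first}
|\langle X\rangle-V|\leq2\varepsilon V .
\end{equation}

\emph{The second moment.} Let $p,p'$ be two such points in the same coset. Their $2m$ strands form an $R$-tame loop for the permutation consisting of two cycles of length $m$. The state is integral, because periodicity forces $|u^*|\leq C_0$ for each difference $u$ of strands. For this permutation $\Delta=V_n/V^2$. So the pairs whose loop is proper contribute at most $(1+2\varepsilon)V^2$ to $\langle X^2\rangle$.

Suppose that the loop is not proper. Then a strand of $p$ and a strand of $p'$ form a flat pair at some time. Flatness persists and both points are periodic. So for some $b<m$, the pair of strands starting at $p$ and $p''=T^{bn}p'$ is flat at all times. We apply item 2 of Lemma~\ref{l:growth} to this pair, with the constants for two strands.

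First suppose that the interval of the pair has length at least $\varepsilon_0$ at fewer than $cn$ times $t<n$. Tame loops have polynomially many initial states, and by \eqref{eq:J} these all have $|J|\geq n^{-C}$. So at most $n^Ce^{-cn}\beta^n$ loops are of this kind. This is $o(|G_n|)$, by \eqref{eq:baker} and \eqref{eq:G}.

In the remaining case, \eqref{eq:flat} shows that for at least $cn$ times $t<n$ the difference $T^tp''-T^tp$ lies in a finite set depending only on $\beta$. Since $T$ is injective on periodic points, $p''$ is determined by $p$, $t$ and this difference. So each $p$ admits at most $C_2$ points $p''$, where $C_2$ depends only on $\beta$. It therefore admits at most $C_2m$ points $p'$. Altogether,
\begin{equation}\label{eq:second}
\langle X^2\rangle\leq(1+2\varepsilon)V^2+C_2m\langle X\rangle+o(1).
\end{equation}

\emph{Conclusion.} Since $m/V\leq C/H$, the estimates \eqref{eq:first} and \eqref{eq:second} give
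$$
\langle(X-V)^2\rangle\leq C(\varepsilon+H^{-1})V^2
$$
for large $n$, with $C$ depending only on $\beta$. Hence $X\geq V/2$ outside a proportion $4C(\varepsilon+H^{-1})$ of the cosets.

All but $o(|G_n|)$ cosets have exact period $n$ under multiplication by $\beta$. An orbit of period dividing $mn$ meets such a coset in at most $m$ points. So when $X\geq V/2$, the coset meets at least $V/2m\geq cH/2$ orbits. Finally, a point of period $mn$ satisfies $|p^*|\leq C_0$ and $|(\Omega^{mn}-1)z(p)|\leq Cmn$. By \eqref{eq:baker}, its conjugates have modulus at most $n^{A_0+2}$ for large $n$. Since $\varepsilon$ and $H$ were arbitrary, the theorem follows.
\end{proof}

The result can also be stated for numbers instead of cosets. The number of $x$ below grows exponentially with $n$, while the correction $y$ has polynomial size.

\begin{coro}\label{c:points}
Let $\beta$ be a Salem number and let $B\geq1$. Consider the numbers $x\in[0,1)$ with $(\beta^n-1)x\in\Z[\beta]$ whose conjugates have modulus at most $B$. For a proportion of them tending to $1$, there is $y\in\Z[\beta]$, with all conjugates of modulus at most $2n^A$, such that $x+y$ has a purely periodic greedy expansion.
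\end{coro}

\begin{proof}
Each coset contains boundedly many of these $x$. The lattice $(\beta^n-1)^{-1}\Lambda$ contains $\Lambda$ with index $|G_n|$. So by the pigeonhole principle it has at least $c|G_n|$ points in any fixed symmetric box, and at least half of them have $x\geq0$. The $o(|G_n|)$ exceptional cosets of Theorem~\ref{t:main} therefore account for a proportion $o(1)$ of the numbers $x$.
\end{proof}

\section{Comments}

Schmidt's conjecture asks for two things: that every coset of $\Z[\beta]$ contain periodic points, and that every point of the coset in $[0,1)$ eventually reach one. Theorem~\ref{t:main} establishes the first for almost all cosets, in every degree. The second remains open. Boyd's model~\cite{Boyd96} suggests that it fails in high degree, so one should not expect to take $y=0$ in Corollary~\ref{c:points} for all Salem numbers.

The periods found in the proof are bounded multiples of $n$, with a bound depending on the admitted proportion of exceptions. The period $n$ alone would not suffice. There are asymptotically $\beta^n$ points of that period, and by \eqref{eq:G} they are too few whenever $V_n$ is bounded away from $1$ from below, that is, $V_n\leq1-c$.

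In degree four it is natural to ask whether Corollary~\ref{c:points} holds with $y=0$. Our method seems to require, for this, a number of strands which grows with $n$. That would need a quantitative form of Proposition~\ref{p:clt}, and the proof above gives no rate.

Finally, all the randomness in the argument comes from the choice of the coset. The theorem says nothing about a prescribed coset, or about the sparse family of cosets which contain a rational number.

\end{document}
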